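\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\title[Powersets and triangle-free colorings]{Powersets of characterizable cardinals via triangle-free colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Loo}{\ensuremath{\mathcal{L}_{\omega_1,\omega}}}
\newcommand{\ch}{\ensuremath{\mathcal{CH}_{\omega_1,\omega}}}
\newcommand{\homch}{\ensuremath{\mathcal{HCH}_{\omega_1,\omega}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A Scott sentence characterizes an infinite cardinal $\kappa$ if its largest models have size $\kappa$. Souldatos showed that whenever $\aleph_\beta$ is characterized in this way, $2^{\aleph_{\beta+\beta_1}}$ is homogeneously characterizable for $0<\beta_1<\omega_1$.

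We give a short proof, which also covers the case $\beta_1=0$ that he left open (Theorem \ref{main}). Our sentence describes a generic edge coloring without monochromatic triangles, and a model of maximal size is written down in a single recursion.

A variant of the argument shows that $\lambda^\kappa$ is homogeneously characterizable whenever $\kappa$ and $\lambda$ are characterizable (Theorem \ref{powers}).
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the class $\ch$ of cardinals characterized by complete sentences of $\Loo$, and its subclass $\homch$ of homogeneously characterizable cardinals. The question is whether $\kappa\in\ch$ implies $2^\kappa\in\ch$. Souldatos \cite{Powerset} proved that $\kappa\in\ch$ implies $2^{(\kappa^+)}\in\homch$. From this he derived his main theorem, that $\aleph_\beta\in\ch$ implies $2^{\aleph_{\beta+\beta_1}}\in\homch$ for $0<\beta_1<\omega_1$.

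We prove directly that $\kappa\in\ch$ implies $2^\kappa\in\homch$ (Theorem \ref{powerset}). Apart from basic facts about $\Loo$, the proof uses only the Erd\H{o}s--Rado theorem. Hjorth's result that $\ch$ is closed under successors and countable suprema, which \cite{Powerset} also uses, then gives Souldatos's theorem together with the missing case $\beta_1=0$.

As in \cite{Powerset}, we color the edges of a complete graph generically by the elements of a model of a given sentence, and bound the size of the graph by Erd\H{o}s--Rado. The colorings of \cite{Powerset} imitate the first difference of two binary sequences: in each triangle two colors agree and the third is larger. This calls for a suitable linear order on the colors, and prescribing one edge forces the colors of many others. Most of the work there goes into controlling these forced values. The upper bound, however, needs only that no triangle is monochromatic, and we require nothing more. An edge between two binary sequences may then be colored by \emph{any} coordinate at which they differ. To make the coloring generic, we let each vertex prescribe the colors of finitely many edges to earlier vertices. Every other edge avoids the finitely many colors prescribed by its two endpoints. This one rule (Lemma \ref{large}) replaces the amalgamation lemma, the selectors and the case analysis of \cite{Powerset}.

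Several other ingredients have earlier sources. Obtaining a homogeneous predicate as the image of a generic map on the vertices is a device of Hjorth \cite{Hjorth}, who also used edge colorings with values in a given model. Coloring by a coordinate of difference is the classical proof of $2^\kappa\not\to(3)^2_\kappa$; the version with an arbitrary such coordinate is called a $\delta$-coloring in \cite[\S3]{LHS}. For countably many colors, the class of finite triangle-free colorings and its Erd\H{o}s--Rado bound are discussed in \cite[\S5.4]{BK}.

\subsection*{Basic Definitions}
All vocabularies are countable. A satisfiable $\Loo$-sentence is \emph{complete} if it decides every $\Loo$-sentence of its vocabulary. By Scott's theorem and the downward L\"owenheim--Skolem theorem, this is the same as having exactly one countable model up to isomorphism.

\begin{definition}
A complete sentence \emph{characterizes} an infinite cardinal $\kappa$ if it has a model of size $\kappa$ and no larger model. We write $\kappa\in\ch$ if there is such a sentence.
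\end{definition}

\begin{definition}
We write $\kappa\in\homch$ if $\kappa$ is characterized by a complete sentence with a unary predicate $P$ such that
\begin{itemize}
\item in the countable model, $P$ is infinite and each permutation of $P$ extends to an automorphism, and
\item in some model, $P$ has size $\kappa$.
\end{itemize}
\end{definition}

An argument of Baumgartner \cite{Baumgartner}, which improves on work of Malitz \cite{Malitz}, shows that $\homch$ is closed under $\kappa\mapsto2^\kappa$. This fact is used in \cite{Powerset}; here it is a special case of Theorem \ref{powerset}.

\section{Generic Construction}

For a coloring $f\colon[V]^2\to M$ we write $f(x,y)$ for $f(\{x,y\})$. We call $f$ \emph{triangle-free} if no three distinct vertices $x,y,z$ satisfy $f(x,y)=f(x,z)=f(y,z)$.

\begin{definition}
A \emph{request} is a function $c$ from a finite subset of $V$ to $M$. It is \emph{admissible} if there are no distinct $x,y\in\dom c$ with $c(x)=c(y)=f(x,y)$. A vertex $v$ \emph{realizes} $c$ if $v\notin\dom c$ and $f(x,v)=c(x)$ for all $x\in\dom c$.
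\end{definition}

Let $\phi$ be a complete sentence with infinite models. Replacing functions and constants by their graphs, we may assume that its vocabulary $\tau$ is relational. Add new unary predicates $M,V,P$ and new relation symbols for the graphs of two functions $f,p$.

\begin{definition}\label{sentence}
The sentence $\phi^*$ says:
\begin{enumerate}
\item $M,V,P$ partition the universe and $P$ is infinite. The relations of $\tau$ hold only within $M$, and they make $M$ a model of $\phi$.
\item $f$ is a function $[V]^2\to M$ and $p$ is a function $V\to P$.
\item $f$ is triangle-free.
\item For every admissible request $c$ and every $u\in P$, some $v\in V$ with $p(v)=u$ realizes $c$.
\end{enumerate}
\end{definition}

For requests of a fixed size $n$, clause (4) is first order: quantify over the $n$ vertices and their $n$ requested colors. So $\phi^*$ belongs to $\Loo$.

\begin{lemma}\label{unique}
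Let $\A,\B$ be countable models of $\phi^*$. Every bijection $\pi\colon P^\A\to P^\B$ extends to an isomorphism $\A\to\B$.
\end{lemma}

\begin{proof}
Since $\phi$ is complete, there is a $\tau$-isomorphism $h\colon M^\A\to M^\B$. Consider the finite partial injections $s$ from $V^\A$ to $V^\B$ that satisfy
\[
f^\B(s(x),s(y))=h(f^\A(x,y))\quad\text{and}\quad p^\B(s(x))=\pi(p^\A(x))
\]
on their domains. The empty map is one. Given such an $s$ and $v\in V^\A\setminus\dom s$, define a request $c$ in $\B$ by
\[
c(s(x))=h(f^\A(x,v))\qquad(x\in\dom s).
\]
It is admissible because $f^\A$ is triangle-free. By (4) it is realized by some $w$ with $p^\B(w)=\pi(p^\A(v))$, and we may extend $s$ by $v\mapsto w$. Symmetrically, any vertex of $\B$ can be added to the range. Going back and forth gives a bijection $V^\A\to V^\B$ whose union with $h$ and $\pi$ is an isomorphism.
\end{proof}

\section{Known Theorems}

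We quote two results. The first is a weak form of the partition relation $(2^\kappa)^+\to(\kappa^+)^2_\kappa$.

\begin{theorem}[Erd\H{o}s--Rado \cite{ER}]\label{ER}
If $\kappa$ is infinite, $|M|\le\kappa$ and $f\colon[V]^2\to M$ is triangle-free, then $|V|\le2^\kappa$.
\end{theorem}

The second comes from the proof of \cite[Theorem 5.1]{Hjorth}. It is stated in this generality in \cite{Notes} (Theorem 2.3 of the arXiv version). It plays no part in the proof of Theorem \ref{powerset}.

\begin{theorem}[Hjorth]\label{hjorth}
If $\aleph_\beta\in\ch$ and $\gamma<\omega_1$, then $\aleph_{\beta+\gamma}\in\ch$.
\end{theorem}

\section{Powersets}

\begin{theorem}\label{powerset}
If $\kappa\in\ch$, then $2^\kappa\in\homch$.
\end{theorem}

What remains to be done is to build a large model of $\phi^*$.

\begin{lemma}\label{large}
Let $M$ be a set of infinite size $\kappa$ and let $\mu=2^\kappa$. There are a triangle-free $f\colon[\mu]^2\to M$ and a map $p\colon\mu\to\mu$ such that, for every admissible request $c$ and every $u<\mu$, some $\beta<\mu$ with $p(\beta)=u$ realizes $c$.
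\end{lemma}

\begin{proof}
Fix functions $\eta_\alpha\colon M\to\{0,1\}$, for $\alpha<\mu$, any two of which differ at infinitely many points. For instance, identify $M$ with $\kappa\times\omega$ and take the functions that depend only on the first coordinate.

There are $\mu$ pairs $(c,u)$ in which $c$ is a finite partial function from $\mu$ to $M$ and $u<\mu$. List them as $(c_\beta,u_\beta)$, $\beta<\mu$, so that each occurs $\mu$ times, and put $p(\beta)=u_\beta$.

By recursion on $\beta$ we define a request $d_\beta$ and the colors $f(\alpha,\beta)$ for $\alpha<\beta$. At stage $\beta$ the coloring is known on $[\beta]^2$. Let $d_\beta=c_\beta$ if $\dom c_\beta\subseteq\beta$ and $c_\beta$ is admissible, and let $d_\beta=\emptyset$ otherwise. Let $R_\beta$ be the range of $d_\beta$, a finite set. For $\alpha\in\dom d_\beta$ put $f(\alpha,\beta)=d_\beta(\alpha)$. For every other $\alpha<\beta$, call the edge $\{\alpha,\beta\}$ \emph{free} and give it any color $m$ such that
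\begin{equation}\label{rule}
\eta_\alpha(m)\ne\eta_\beta(m)\quad\text{and}\quad m\notin R_\alpha\cup R_\beta.
\end{equation}
This is possible because the first condition holds for infinitely many $m$.

If $c$ is admissible for the resulting $f$ and $u<\mu$, then $(c,u)=(c_\beta,u_\beta)$ for some $\beta$ with $\dom c\subseteq\beta$. Then $d_\beta=c$, so $\beta$ realizes $c$, and $p(\beta)=u$.

Suppose that $\alpha<\beta<\gamma$ and that the three edges between them have the same color $m$. Then
\begin{equation}\label{alternative}
\text{either $\alpha,\beta\in\dom d_\gamma$, or all three edges are free.}
\end{equation}
Indeed, if $m\in R_\gamma$, then by \eqref{rule} neither $\{\alpha,\gamma\}$ nor $\{\beta,\gamma\}$ is free, which is the first alternative. If $m\notin R_\gamma$, then both are free. In that case \eqref{rule} for $\{\beta,\gamma\}$ gives $m\notin R_\beta$, so $\{\alpha,\beta\}$ is free as well.

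The first alternative contradicts the admissibility of $d_\gamma$. The second makes $\eta_\alpha(m),\eta_\beta(m),\eta_\gamma(m)$ three distinct elements of $\{0,1\}$. Hence $f$ is triangle-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powerset}]
Let $\phi$ characterize $\kappa$. Apply Lemma \ref{large} to a model $M$ of $\phi$ of size $\kappa$, taking for $V$ and $P$ copies of $2^\kappa$ disjoint from each other and from $M$. This gives a model of $\phi^*$ with $|P|=2^\kappa$.

In particular $\phi^*$ has a countable model. In every countable model $P$ is countably infinite, so any two are isomorphic by Lemma \ref{unique}, and $\phi^*$ is complete. The same lemma with $\A=\B$ shows that each permutation of $P$ in the countable model extends to an automorphism.

Finally, every model of $\phi^*$ has $|M|\le\kappa$, and so $|V|\le2^\kappa$ by Theorem \ref{ER}. Clause (4) for the empty request says that $p$ is onto, so $|P|\le|V|$. Thus no model is larger than $2^\kappa$.
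\end{proof}

The main theorem of \cite{Powerset} is the case $\beta_1>0$ of the following.

\begin{theorem}\label{main}
For every $\aleph_\beta\in\ch$ and every $\beta_1<\omega_1$, the cardinal $2^{\aleph_{\beta+\beta_1}}$ belongs to $\homch$.
\end{theorem}

\begin{proof}
By Theorem \ref{hjorth}, Theorem \ref{powerset} applies to $\kappa=\aleph_{\beta+\beta_1}$.
\end{proof}

\section{Powers}

The proof of the main theorem is complete. In this section we adapt it to answer a second question of \cite{Powerset}, on closure under exponentiation. Earlier cases include the exponent $\aleph_0$ \cite{Notes} and the exponents $\aleph_\alpha$ with $\alpha<\omega_1$ \cite{Orderings}.

\begin{theorem}\label{powers}
If $\kappa,\lambda\in\ch$, then $\lambda^\kappa\in\homch$.
\end{theorem}

\begin{proof}
Let $\phi$ and $\psi$ characterize $\kappa$ and $\lambda$, in disjoint relational vocabularies. In Definition \ref{sentence}, add a fourth part $L$ carrying a model of $\psi$, and a function $g$ from ordered pairs of distinct vertices to $L$. Call a triple $(x,y,z)$ of distinct vertices \emph{forbidden} if
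\[
f(x,y)=f(x,z)=f(y,z)\quad\text{and}\quad g(x,y)=g(x,z).
\]
Replace clause (3) by the statement that no triple is forbidden.

Put $e(x,y)=(f(x,y),g(x,y),g(y,x))$. A request is now a finite partial function $c$ from $V$ to $M\times L\times L$, and $v\notin\dom c$ realizes it if $e(x,v)=c(x)$ for all $x\in\dom c$. It is admissible if adjoining to $\dom c$ a new vertex that realizes $c$ creates no forbidden triple. Keep clause (4) with these meanings.

The proof of Lemma \ref{unique} applies to the new sentence, with $e$ in place of $f$ and with $h$ an isomorphism on both $M$ and $L$, acting coordinatewise. As before, $p$ is onto. So it suffices to find a model with $|P|=\lambda^\kappa$ and to show that $|V|\le\lambda^\kappa$ in every model.

\emph{A large model.} Take $M\models\phi$ of size $\kappa$ and $L\models\psi$ of size $\lambda$. Run the recursion of Lemma \ref{large} with $\mu=\lambda^\kappa$ and with functions $\eta_\alpha\colon M\to L$ chosen in the same way. Let $R_\beta$ be the set of first coordinates of the values of $d_\beta$, and put $e(\alpha,\beta)=d_\beta(\alpha)$ for $\alpha\in\dom d_\beta$. On a free edge choose $m=f(\alpha,\beta)$ by \eqref{rule}, and put
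\[
g(\alpha,\beta)=\eta_\beta(m),\qquad g(\beta,\alpha)=\eta_\alpha(m).
\]
Clause (4) and statement \eqref{alternative} hold with the same proofs. A forbidden triple $(x,y,z)$ would span a triangle of a single color $m$. The first alternative of \eqref{alternative} contradicts admissibility, and the second gives
\[
g(x,y)=\eta_y(m)\ne\eta_z(m)=g(x,z).
\]
So no triple is forbidden.

\emph{The upper bound.} We use the usual tree argument for the Erd\H{o}s--Rado theorem. In any model, well-order $V$ and put $t(x,y)=(f(x,y),g(x,y))$. Given $z\in V$, recursively let $x_i$ be the least $y\in V\setminus\{x_j:j<i\}$ such that
\[
t(x_j,y)=t(x_j,z)\quad\text{for all }j<i.
\]
The vertex $z$ remains a candidate until it is chosen, so $x_{i(z)}=z$ for some ordinal $i(z)$, where we stop. If $j<k<i(z)$ and $f(x_j,z)=f(x_k,z)$, then $(x_j,x_k,z)$ is forbidden. Hence the colors $f(x_j,z)$, $j<i(z)$, are distinct, and $i(z)<\kappa^+$. By induction on $i$, the sequence $\langle t(x_j,z):j<i(z)\rangle$ determines each $x_i$ with $i\le i(z)$, and so it determines $z$. Therefore $|V|\le\kappa^+\cdot(\kappa\cdot\lambda)^\kappa=\lambda^\kappa$.
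\end{proof}

This recovers the result on powers in \cite{Powerset}, again with $\beta_1=0$ allowed.

\begin{corollary}
Let $\aleph_\beta\in\ch$, $\alpha\le\beta$ and $\alpha_1,\beta_1<\omega_1$. Then $\aleph_{\alpha+\alpha_1}^{\aleph_{\beta+\beta_1}}\in\homch$.
\end{corollary}

\begin{proof}
If $\alpha+\alpha_1\le\beta$, the power equals $2^{\aleph_{\beta+\beta_1}}$ and Theorem \ref{main} applies. Otherwise $\beta<\alpha+\alpha_1\le\beta+\alpha_1$. Then both the base and the exponent lie in $\ch$ by Theorem \ref{hjorth}, and Theorem \ref{powers} applies.
\end{proof}

\section{Open problems}

Our argument does not settle the following questions from \cite{Powerset}.
\begin{enumerate}
\item Suppose that the largest models of a possibly incomplete $\Loo$-sentence have infinite size $\kappa$. Must $\kappa$ belong to $\ch$?
\item Does every uncountable member of $\ch$ belong to $\homch$? Hjorth \cite{Hjorth} showed that $\aleph_0\notin\homch$.
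\end{enumerate}

\end{document}
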